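\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spn}{span}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gbar}{\overline{\mathcal{G}}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}

\title{An elementary classification of $K$-forms in nilpotent\\ Lie algebras associated to graphs}
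\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Der\'e and Witdouck showed that the $K$-forms of the $c$-step nilpotent Lie algebra of a graph correspond to the Galois actions on its quotient graph. Their proof computes the Galois cohomology of the automorphism group by means of the theory of linear algebraic groups. We give a short proof by linear algebra, consisting of a count of vertex degrees and two averages over a finite Galois group. It needs no prior knowledge of the automorphism group and applies to every extension of fields of characteristic zero. We also recover the classifications of rational, real and indecomposable forms.
\end{abstract}

\section{Introduction}

Let $K\subset F$ be fields. A \emph{$K$-form} of a Lie algebra $\n$ over $F$ is a Lie algebra $\m$ over $K$ with $\m\otimes_K F\cong\n$. For nilpotent Lie algebras the case $K=\Q$ is of particular interest, because rational nilpotent Lie algebras classify finitely generated torsion-free nilpotent groups up to commensurability, see \cite{gs}.

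This paper concerns the $c$-step nilpotent Lie algebra $\n^F_{\G,c}$ generated by the vertices of a finite simple graph $\G$, in which non-adjacent vertices commute. For $c=2$ it was introduced by Dani and Mainkar \cite{dani}. Rational forms of some low-dimensional members of the family were computed by Semenov \cite{semenov} and Lauret \cite{lauret}. Der\'e and Witdouck \cite{dw} then classified the forms for all $\G$ and $c$, over subfields of $\C$, and applied the result to Anosov diffeomorphisms in \cite{dw2}. Our purpose is to simplify the proof of their classification.

The answer is phrased in terms of the quotient graph $\Gbar$, obtained by identifying two vertices whenever their transposition is an automorphism of $\G$. After ordering the vertices, one can lift automorphisms of $\Gbar$ to permutations of the generators, which gives a morphism $i:\Aut(\Gbar)\to\Aut(\n^L_{\G,c})$ over every field $L$. Section \ref{sec:graphs} contains the precise definitions. If $L/K$ is a Galois extension, then $\Gal(L/K)$ acts on $\n^L_{\G,c}=\n^K_{\G,c}\otimes_K L$ through the second factor, and every continuous morphism $\rho:\Gal(L/K)\to\Aut(\Gbar)$, $\sigma\mapsto\rho_\sigma$, defines a Lie algebra over $K$ by
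\[
\n^K_{\rho,c}=\{v\in\n^L_{\G,c}\mid i(\rho_\sigma)({}^\sigma v)=v\text{ for all }\sigma\in\Gal(L/K)\}.
\]
Throughout, $\G$ has at least one vertex, $c\geq2$, and all fields have characteristic zero.

\begin{theorem}[$K$-forms]\label{thm:main}
Let $K\subset F$ be fields. Consider the pairs $(L,\rho)$, where $L$ is a finite Galois extension of $K$ inside a fixed algebraic closure of $F$ and $\rho:\Gal(L/K)\to\Aut(\Gbar)$ is an injective morphism.
\begin{enumerate}[label=(\roman*)]
\item Every $K$-form of $\n^F_{\G,c}$ is isomorphic to $\n^K_{\rho,c}$ for some pair $(L,\rho)$.
\item Two pairs $(L,\rho)$ and $(L',\eta)$ give isomorphic Lie algebras over $K$ if and only if $L=L'$ and there is a $\varphi\in\Aut(\Gbar)$ with $\eta_\sigma=\varphi\rho_\sigma\varphi^{-1}$ for all $\sigma\in\Gal(L/K)$.
\item The Lie algebra $\n^K_{\rho,c}$ is a $K$-form of $\n^F_{\G,c}$ if and only if $L\subset F$.
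\end{enumerate}
\end{theorem}

\noindent The main theorem of \cite{dw} and its real counterpart are special cases.

\begin{theorem}[Rational forms]\label{thm:rational}
Up to $\Q$-isomorphism, the rational forms of $\n^\C_{\G,c}$ are the Lie algebras $\n^\Q_{\rho,c}$ with $L\subset\C$ finite Galois over $\Q$ and $\rho:\Gal(L/\Q)\to\Aut(\Gbar)$ injective. Two of them are isomorphic exactly when the fields are equal and the morphisms are conjugate in $\Aut(\Gbar)$. The rational forms of $\n^\R_{\G,c}$ are those with $L\subset\R$.
\end{theorem}

For $\varphi\in\Aut(\Gbar)$ with $\varphi^2=\Id$, write $\n^\R_{\varphi,c}$ for the form given by the morphism that sends complex conjugation to $\varphi$.

\begin{theorem}[Real forms]\label{thm:real}
The assignment $\varphi\mapsto\n^\R_{\varphi,c}$ induces a bijection from the conjugacy classes of elements $\varphi\in\Aut(\Gbar)$ with $\varphi^2=\Id$ to the isomorphism classes of real forms of $\n^\C_{\G,c}$.
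\end{theorem}

The remaining theorem of \cite{dw} also has a direct proof, which we include for completeness. It refers to the action $\chi$ of $\Aut(\Gbar)$ on the connected components of $\G$, defined in Section \ref{sec:indec}.

\begin{theorem}[Indecomposable $K$-forms]\label{thm:indec}
For a Galois extension $L/K$ and a continuous morphism $\rho:\Gal(L/K)\to\Aut(\Gbar)$, the form $\n^K_{\rho,c}$ is indecomposable exactly when $\chi\circ\rho$ is transitive.
\end{theorem}

The proof in \cite{dw}, the only earlier one we know, starts from the structure theorem of Der\'e and Mainkar \cite{dm} for the automorphism group and extends it to $c>2$. It then reduces the Galois cohomology of this algebraic group to that of the normalizer of a Cartan subgroup, and finishes with a cocycle computation for a class of semi-direct products. We use none of these steps. Instead, we attach to each vertex $\alpha$ a subspace $U_\alpha$ of the abelianization and show that every semi-linear automorphism permutes these subspaces. Given a Galois action, one sum over the Galois group then produces new generators $x_\alpha\in U_\alpha$ that are permuted by it. The defining relations are linear conditions from this point of view: in degree two they hold for \emph{any} choice of vectors in the $U_\alpha$, so summing cannot destroy them. Besides finite Galois theory, the proof of Theorem \ref{thm:main} quotes only Galois descent for vector spaces and the Nullstellensatz.

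The individual devices have precedents. The preorder on the vertices that defines $U_\alpha$ comes from \cite{dani}, and for linear automorphisms the conclusion of Proposition \ref{prop:permute} can be read off from \cite{dm,dw}. We prove it by matching generators with vertices in their supports and comparing the sizes of centralizers. This idea was used by Brachter and Schweitzer \cite[Section 4]{bs} to recover a graph from an associated $p$-group; see \cite{hq,mainkar} for other proofs of such rigidity results and \cite{rossmann} for centralizers in these groups. Lemma \ref{lem:complement} is a case of Cornulier's theorem \cite{cornulier} that the existence of a Carnot grading descends to subfields. The sum in Proposition \ref{prop:descent} is the Poincar\'e series from the classical proof of Hilbert's Theorem 90 for $\mathrm{GL}_n$, as in \cite[Chapter X, \S1]{serre}. What we add is the observation that these suffice for the whole classification.

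Section \ref{sec:graphs} constructs the action of semi-linear automorphisms on $\Gbar$. Section \ref{sec:descent} carries out the descent and proves Theorem \ref{thm:main}. Rational and real forms are treated in Section \ref{sec:applications}, and indecomposable forms in Section \ref{sec:indec}.

\section{Lie algebras associated to graphs and their automorphisms}\label{sec:graphs}

Fix the graph $\G=(S,E)$ and the integer $c$. For a field $L$, let $\n^L=\n^L_{\G,c}$ be the quotient of the free $c$-step nilpotent Lie algebra on $S$ over $L$ by the relations $[\alpha,\beta]=0$ for $\{\alpha,\beta\}\notin E$. We drop $c$ from the notation from now on. The relations are homogeneous, so $\n^L$ is graded by bracket length, and the term $\gamma_k$ of its lower central series is the sum of the parts of degree at least $k$.

A subalgebra of a nilpotent Lie algebra that maps onto the abelianization is the whole algebra. Hence, if elements $y_\alpha\in\n^L$, $\alpha\in S$, satisfy the defining relations and form a basis modulo $\gamma_2$, then $\alpha\mapsto y_\alpha$ extends to an automorphism of $\n^L$.

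Put $V=\n^L/\gamma_2$ and $W=\gamma_2/\gamma_3$, and let $\langle\cdot,\cdot\rangle:V\times V\to W$ be induced by the Lie bracket. The vertices form a basis of $V$, and we write $v=\sum_\alpha v_\alpha\alpha$ for $v\in V$. The space $W$ has a basis indexed by $E$, consisting of one vector $\pm\langle\alpha,\beta\rangle$ for each edge $\{\alpha,\beta\}$. Let $\Omega'(\alpha)$ be the set of neighbours of $\alpha$, and put $\Omega(\alpha)=\Omega'(\alpha)\cup\{\alpha\}$ and $\deg\alpha=|\Omega'(\alpha)|$. For every vertex $\beta$ we have
\begin{equation}\label{eq:bracket}
\langle v,\beta\rangle=\sum_{\alpha\in\Omega'(\beta)}v_\alpha\langle\alpha,\beta\rangle,
\end{equation}
where the vectors $\langle\alpha,\beta\rangle$ on the right are linearly independent. In particular $\dim\langle\beta,V\rangle=\deg\beta$.

\subsection{The quotient graph and the subspaces $U_\alpha$}

\begin{definition}
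For vertices $\alpha,\beta$, write $\alpha\prec\beta$ if $\Omega'(\alpha)\subset\Omega(\beta)$. Define
\[
U_\alpha=\spn_L\{\delta\in S\mid\delta\prec\alpha\}\subset V.
\]
\end{definition}

\begin{lemma}\label{lem:order}
\begin{enumerate}[label=(\roman*)]
\item The relation $\prec$ is reflexive and transitive. Thus $U_\alpha\subset U_\beta$ if and only if $\alpha\prec\beta$.
\item If $\alpha$ and $\beta$ are distinct and non-adjacent, then $\langle U_\alpha,U_\beta\rangle=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Reflexivity is clear. Let $\alpha\prec\beta\prec\delta$ and $\varepsilon\in\Omega'(\alpha)$. If $\varepsilon\neq\beta$, then $\varepsilon\in\Omega'(\beta)\subset\Omega(\delta)$. If $\varepsilon=\beta$, then $\alpha\in\Omega'(\beta)\subset\Omega(\delta)$. This gives $\delta\in\Omega(\alpha)\subset\Omega(\beta)$, and again $\varepsilon=\beta\in\Omega(\delta)$.

(ii) Take $\alpha'\prec\alpha$ and $\beta'\prec\beta$. We show that they are not adjacent. Since $\beta\notin\Omega(\alpha)$, no vertex $\delta\prec\alpha$ is adjacent to $\beta$. If $\alpha'\neq\beta$, it follows that $\alpha'\notin\Omega(\beta)$, so $\alpha'\notin\Omega'(\beta')$. If $\alpha'=\beta$, then $\beta'\prec\alpha$ by (i), so $\beta'$ is not adjacent to $\beta=\alpha'$.
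\end{proof}

Write $\alpha\sim\beta$ if $\alpha\prec\beta\prec\alpha$. This says that $\alpha$ and $\beta$ have the same neighbours outside $\{\alpha,\beta\}$, or equivalently that their transposition lies in $\Aut(\G)$. The equivalence classes are the \emph{coherent components}, and $\Lambda$ denotes the set of them. Setting $U_\lambda=U_\alpha$ for $\alpha\in\lambda$, we get pairwise distinct subspaces $U_\lambda$, $\lambda\in\Lambda$.

The \emph{quotient graph} $\Gbar$ has vertex set $\Lambda$. It joins $\lambda$ to $\mu$, possibly by a loop, if some vertex of $\lambda$ is adjacent to some vertex of $\mu$. The group $\Aut(\Gbar)$ consists of the permutations of $\Lambda$ that preserve this relation and the cardinalities $|\lambda|$. Every $\theta\in\Aut(\G)$ preserves $\prec$, and so induces an element $\overline\theta\in\Aut(\Gbar)$.

Conversely, order each coherent component once and for all. For $\varphi\in\Aut(\Gbar)$, let $r(\varphi)$ send the $j$-th vertex of $\lambda$ to the $j$-th vertex of $\varphi(\lambda)$. All permutations within the components are automorphisms of $\G$, so adjacency of two distinct vertices depends only on their components. Therefore $r$ is a morphism $\Aut(\Gbar)\to\Aut(\G)$, and $\overline{r(\varphi)}=\varphi$. We define $i(\varphi)$ as the automorphism of $\n^L$ extending $r(\varphi)$.

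\begin{example}
For the path with consecutive vertices $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ we have
\[
U_{\alpha_1}=L\alpha_1,\quad U_{\alpha_2}=\spn_L\{\alpha_1,\alpha_2,\alpha_4\},\quad U_{\alpha_3}=\spn_L\{\alpha_1,\alpha_3,\alpha_4\},\quad U_{\alpha_4}=L\alpha_4.
\]
The coherent components are singletons, and $\Aut(\Gbar)$ is generated by the reflection of the path.
\end{example}

\subsection{The action of semi-linear automorphisms on $\Gbar$}

Let $\sigma$ be an automorphism of the field $L$. A \emph{$\sigma$-semi-linear automorphism} of $\n^L$ is an additive bijection $g$ that preserves the bracket and satisfies $g(av)=\sigma(a)g(v)$ for $a\in L$. As $\sigma$ varies, these maps form a group containing $\Aut(\n^L)$. They preserve each $\gamma_k$ and act on $V$ and $W$, respecting $\langle\cdot,\cdot\rangle$ and the dimensions of subspaces.

\begin{lemma}\label{lem:rank}
Let $v\in V$ and $\beta\in S$ with $v_\beta\neq0$. Then $\dim\langle v,V\rangle\geq\deg\beta$, and equality implies $v\in U_\beta$.
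\end{lemma}

\begin{proof}
Let $p$ be the coordinate projection of $W$ onto the span of the edges containing $\beta$, a space of dimension $\deg\beta$. By \eqref{eq:bracket}, we have $p\langle v,\delta\rangle=v_\beta\langle\beta,\delta\rangle$ for every vertex $\delta\neq\beta$. So $p$ maps $\langle v,V\rangle$ onto that space, which proves the inequality.

If equality holds, then $p$ is injective on $\langle v,V\rangle$, and hence $\langle v,\delta\rangle=0$ for all $\delta\notin\Omega(\beta)$. By \eqref{eq:bracket}, no vertex $\alpha$ with $v_\alpha\neq0$ has a neighbour outside $\Omega(\beta)$. This means that $v\in U_\beta$.
\end{proof}

\begin{prop}\label{prop:permute}
For every semi-linear automorphism $g$ of $\n^L$ there is a $\theta\in\Aut(\G)$ such that $g(U_\alpha)=U_{\theta\alpha}$ for all $\alpha\in S$.
\end{prop}

\begin{proof}
The vectors $g\alpha$ form a basis of $V$. A non-zero term in the expansion of their determinant gives a permutation $\theta$ of $S$ with $(g\alpha)_{\theta\alpha}\neq0$ for all $\alpha$. By Lemma \ref{lem:rank},
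\[
\deg\alpha=\dim\langle\alpha,V\rangle=\dim\langle g\alpha,V\rangle\geq\deg\theta\alpha.
\]
The two ends have the same sum over $\alpha\in S$, so equality holds for each $\alpha$. The same lemma now gives $g\alpha\in U_{\theta\alpha}$.

If $\{\alpha,\beta\}$ is an edge, then $\langle g\alpha,g\beta\rangle\neq0$, so $\{\theta\alpha,\theta\beta\}$ is an edge by Lemma \ref{lem:order}(ii). As $\G$ is finite, $\theta\in\Aut(\G)$. In particular $\theta$ preserves $\prec$, so $g\delta\in U_{\theta\delta}\subset U_{\theta\alpha}$ for all $\delta\prec\alpha$. Thus $g(U_\alpha)\subset U_{\theta\alpha}$, and these spaces have the same dimension.
\end{proof}

Since the $U_\lambda$ are distinct, the formula
\begin{equation}\label{eq:pi}
g(U_\lambda)=U_{\pi(g)(\lambda)}\qquad(\lambda\in\Lambda)
\end{equation}
defines a group morphism $\pi$ from the semi-linear automorphisms of $\n^L$ to $\Aut(\Gbar)$, with $\pi(g)=\overline\theta$.

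\section{Galois descent}\label{sec:descent}

\subsection{Semi-linear actions and $K$-forms}

Let $L/K$ be a finite Galois extension with group $\Gamma$. A \emph{semi-linear action} on $\n^L$ is a group morphism $s:\sigma\mapsto s_\sigma$ on $\Gamma$ such that each $s_\sigma$ is a $\sigma$-semi-linear automorphism of $\n^L$. Its fixed vectors form a Lie algebra over $K$. This is a $K$-form of $\n^L$ by the following classical fact \cite[Lemma III.8.21]{berhuy}.

\begin{lemma}[Galois descent for vector spaces]\label{lem:speiser}
If $\Gamma$ acts on an $L$-vector space $X$, with each $\sigma$ acting $\sigma$-semi-linearly, then the natural map $X^\Gamma\otimes_KL\to X$ is an isomorphism.
\end{lemma}

A morphism $\rho:\Gamma\to\Aut(\Gbar)$ gives the semi-linear action $t^\rho_\sigma(v)=i(\rho_\sigma)({}^\sigma v)$, whose fixed algebra is $\n^K_\rho$. The map $t^\rho_\sigma$ permutes the vertices as $r(\rho_\sigma)$ does, so
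\begin{equation}\label{eq:pit}
\pi(t^\rho_\sigma)=\rho_\sigma.
\end{equation}

\begin{remark}\label{rem:inflation}
Let $N/K$ be any Galois extension and $\rho:\Gal(N/K)\to\Aut(\Gbar)$ a continuous morphism. The fixed field $L$ of $\ker\rho$ is finite Galois over $K$, and $\rho$ induces an injective morphism $\overline\rho$ on $\Gal(L/K)$. Every vector of $\n^K_\rho$ is fixed by the standard action of $\ker\rho$, so it lies in $\n^L$. Hence $\n^K_\rho=\n^K_{\overline\rho}$.
\end{remark}

\begin{prop}\label{prop:unique}
For morphisms $\rho,\eta:\Gamma\to\Aut(\Gbar)$, we have $\n^K_\rho\cong\n^K_\eta$ if and only if $\rho$ and $\eta$ are conjugate in $\Aut(\Gbar)$.
\end{prop}

\begin{proof}
If $\eta=\varphi\rho\varphi^{-1}$, then $i(\varphi)t^\rho_\sigma=t^\eta_\sigma i(\varphi)$ for all $\sigma$, so $i(\varphi)$ maps $\n^K_\rho$ onto $\n^K_\eta$. Conversely, by Lemma \ref{lem:speiser} an isomorphism $\n^K_\rho\to\n^K_\eta$ extends to some $f\in\Aut(\n^L)$. Then $ft^\rho_\sigma=t^\eta_\sigma f$, because both sides are $\sigma$-semi-linear and agree on $\n^K_\rho$. Applying $\pi$ and \eqref{eq:pit} gives $\pi(f)\rho_\sigma=\eta_\sigma\pi(f)$.
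\end{proof}

\subsection{Averaging over the Galois group}

We now show that every semi-linear action is conjugate to some $t^\rho$. The first average provides an invariant lift of $V$ to $\n^L$.

\begin{lemma}\label{lem:complement}
For every semi-linear action $s$ there is an $s$-invariant subspace $V'\subset\n^L$ with $\n^L=V'\oplus\gamma_2$ and $[V',V']\cap\gamma_3=0$.
\end{lemma}

\begin{proof}
Let $D$ be the derivation of $\n^L$ that multiplies the part of degree $k$ by $k$. Then
\[
D'=\frac1{|\Gamma|}\sum_{\sigma\in\Gamma}s_\sigma Ds_\sigma^{-1}
\]
is an $L$-linear derivation that commutes with the action. We have $(D-k)\gamma_k\subset\gamma_{k+1}$, and each $s_\sigma$ preserves the lower central series, so also $(D'-k)\gamma_k\subset\gamma_{k+1}$. Thus the eigenvalues of $D'$ on $\gamma_k$ lie in $\{k,\dots,c\}$.

Take $V'=\ker(D'-1)$. The map $D'-1$ sends $\n^L$ into $\gamma_2$ and is bijective on $\gamma_2$, so $\n^L=V'\oplus\gamma_2$. The map $D'-2$ vanishes on $[V',V']$ and is injective on $\gamma_3$, so $[V',V']\cap\gamma_3=0$.
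\end{proof}

The second average provides the generators.

\begin{prop}\label{prop:descent}
Let $s$ be a semi-linear action and put $\rho_\sigma=\pi(s_\sigma)$. There is an $f\in\Aut(\n^L)$ with $ft^\rho_\sigma=s_\sigma f$ for all $\sigma\in\Gamma$. In particular, the fixed algebra of $s$ is isomorphic to $\n^K_\rho$.
\end{prop}

\begin{proof}
Write $\theta_\sigma=r(\rho_\sigma)$. Then $\sigma\mapsto\theta_\sigma$ is a morphism, and $s_\sigma(U_\alpha)=U_{\theta_\sigma\alpha}$ by \eqref{eq:pi}. For $a\in L$, define
\[
x_\alpha=\sum_{\sigma\in\Gamma}\sigma(a)\,s_\sigma(\theta_\sigma^{-1}\alpha)\in V\qquad(\alpha\in S).
\]
Every term lies in $U_\alpha$, so $x_\alpha\in U_\alpha$. For $\tau\in\Gamma$ we have
\[
s_\tau(x_\alpha)=\sum_{\sigma\in\Gamma}(\tau\sigma)(a)\,s_{\tau\sigma}(\theta_{\tau\sigma}^{-1}\theta_\tau\alpha)=x_{\theta_\tau\alpha}.
\]

We claim that the $x_\alpha$ form a basis of $V$ for a suitable $a$. Replace the coefficients $\sigma(a)$ by indeterminates $z_\sigma$. The determinant of the $x_\alpha$ in the basis $S$ becomes a polynomial in the $z_\sigma$. It is non-zero, since it equals $1$ when $z_{\Id}=1$ and all other $z_\sigma$ vanish. If $b_1,\dots,b_m$ is a $K$-basis of $L$, then the matrix $(\sigma(b_j))$ is invertible by the linear independence of field automorphisms. So the substitution $z_\sigma=\sum_jk_j\sigma(b_j)$ yields a non-zero polynomial in $k_1,\dots,k_m$. As $K$ is infinite, this polynomial is non-zero at some point of $K^m$, and $a=\sum_jk_jb_j$ proves the claim.

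Take $V'$ as in Lemma \ref{lem:complement}, and let $y_\alpha\in V'$ be the unique lift of $x_\alpha$. Since $V'$ is invariant, $s_\sigma(y_\alpha)=y_{\theta_\sigma\alpha}$. If $\alpha$ and $\beta$ are distinct and non-adjacent, then $\langle x_\alpha,x_\beta\rangle=0$ by Lemma \ref{lem:order}(ii), and hence
\[
[y_\alpha,y_\beta]\in[V',V']\cap\gamma_3=0.
\]
Therefore $\alpha\mapsto y_\alpha$ extends to an automorphism $f$ of $\n^L$. The $\sigma$-semi-linear automorphisms $ft^\rho_\sigma$ and $s_\sigma f$ both send each generator $\alpha$ to $y_{\theta_\sigma\alpha}$, so they are equal.
\end{proof}

\subsection{The $K$-forms of $\n^F_{\G,c}$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\m$ be a $K$-form of $\n^F$, and choose bases of $\m$ and $\n^K$. The condition that a matrix $X$ preserves brackets, together with $z\det X=1$, is a system of polynomial equations over $K$ in $z$ and the entries of $X$. It has a solution in $F$, so by the Nullstellensatz it has a solution that is algebraic over $K$. Hence $\m\otimes_KN\cong\n^N$ for some finite Galois extension $N/K$. This isomorphism carries the action of $\Gal(N/K)$ on the second factor to a semi-linear action on $\n^N$, with fixed algebra isomorphic to $\m$. Proposition \ref{prop:descent} gives $\m\cong\n^K_\rho$ for some morphism $\rho$, which we can take to be injective by Remark \ref{rem:inflation}.

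(ii) Compose $\rho$ and $\eta$ with the restriction maps from $\Gal(LL'/K)$. By Remark \ref{rem:inflation} this does not change the two Lie algebras. By Proposition \ref{prop:unique} they are isomorphic if and only if the two composites are conjugate. Conjugate morphisms have the same kernel, and the kernels here are $\Gal(LL'/L)$ and $\Gal(LL'/L')$. So the composites are conjugate if and only if $L=L'$ and $\rho$ is conjugate to $\eta$.

(iii) The compositum $M=LF$ is finite Galois over $F$. Let $\rho'$ be the composite of the restriction $\Gal(M/F)\to\Gal(L/K)$ with $\rho$. Both maps are injective, and so is $\rho'$. By Lemma \ref{lem:speiser}, a $K$-basis of $\n^K_\rho$ is an $L$-basis of $\n^L$, and thus an $M$-basis of $\n^M$. The action $t^{\rho'}$ fixes this basis, so its $F$-span is $\n^F_{\rho'}$. In other words,
\[
\n^K_\rho\otimes_KF\cong\n^F_{\rho'}.
\]
The algebra $\n^F$ belongs to the trivial morphism on $\Gal(M/F)$. By Proposition \ref{prop:unique} applied to $M/F$, we have $\n^F_{\rho'}\cong\n^F$ if and only if $\rho'$ is trivial. Since $\rho'$ is injective, this means $M=F$, that is, $L\subset F$.
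\end{proof}

\begin{remark}
Only the property $\overline{r(\varphi)}=\varphi$ of the morphism $r$ was used, and Proposition \ref{prop:descent} shows that any other such morphism gives isomorphic forms. Under the usual correspondence between forms and Galois cohomology, Theorem \ref{thm:main} for $F=\overline K$ says that
\[
i_*:H^1\big(\overline K/K,\Aut(\Gbar)\big)\to H^1\big(\overline K/K,\Aut(\n^{\overline K})\big)
\]
is a bijection. This is the formulation in \cite[Section 4]{dw}.
\end{remark}

\section{Applications to rational and real forms}\label{sec:applications}

\begin{proof}[Proof of Theorems \ref{thm:rational} and \ref{thm:real}]
For rational forms, apply Theorem \ref{thm:main} with $K=\Q$, first to $F=\C$ and then to $F=\R$. For real forms, take $K=\R$ and $F=\C$. The pair with $L=\R$ gives $\n^\R_{\Id,c}$, and the pairs with $L=\C$ give the $\n^\R_{\varphi,c}$ with $\varphi$ of order two.
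\end{proof}

The number of rational forms now follows by the argument of \cite{dw}.

\begin{corollary}
If $\Aut(\G)$ is generated by transpositions, then $\n^\R$ and $\n^\C$ each have one rational form up to isomorphism. Otherwise both have infinitely many.
\end{corollary}

\begin{proof}
The morphism $\Aut(\G)\to\Aut(\Gbar)$ is surjective, and its kernel is the subgroup generated by the transpositions in $\Aut(\G)$. So the hypothesis says that $\Aut(\Gbar)$ is trivial, and then $L=\Q$ is the only possibility in Theorem \ref{thm:rational}.

Otherwise $\Aut(\Gbar)$ has a cyclic subgroup of order $d>1$. By Dirichlet's theorem there are infinitely many primes $p\equiv1\pmod{2d}$. For each of them, the real field $\Q(\cos(2\pi/p))$ is cyclic of degree $(p-1)/2$ over $\Q$, so it has a cyclic subfield of degree $d$. These subfields are distinct, because cyclotomic fields of different prime conductors intersect in $\Q$. By Theorem \ref{thm:rational} they give pairwise non-isomorphic rational forms of $\n^\R$, and hence of $\n^\C$.
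\end{proof}

\section{Indecomposable forms}\label{sec:indec}

A Lie algebra is \emph{indecomposable} if it is not the direct sum of two non-zero ideals. For $\varphi\in\Aut(\Gbar)$, let $\chi(\varphi)$ be the permutation of the connected components of $\G$ induced by $r(\varphi)$. The isolated vertices, if there are any, form one coherent component, which every automorphism of $\G$ preserves. So $r(\varphi)$ fixes each isolated vertex, and $\chi$ agrees with the morphism of \cite{dw}.

\begin{proof}[Proof of Theorem \ref{thm:indec}]
By Remark \ref{rem:inflation} we may assume that $L/K$ is finite. Write $\theta_\sigma=r(\rho_\sigma)$.

Suppose that $\chi\circ\rho$ is not transitive. Then $S=S_1\sqcup S_2$, where the $S_j$ are non-empty, invariant under all $\theta_\sigma$, and not joined by any edge. The subalgebras $\mathfrak a_j\subset\n^L$ generated by the $S_j$ commute, so they are ideals with sum $\n^L$. The sum is direct, because the endomorphism that fixes $S_1$ and kills $S_2$ is the identity on $\mathfrak a_1$ and zero on $\mathfrak a_2$. Both ideals are invariant under $t^\rho$. So $\n^K_\rho$ is the direct sum of their fixed algebras, which are non-zero by Lemma \ref{lem:speiser}.

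Now suppose that $\chi\circ\rho$ is transitive. If $\G$ has an isolated vertex, then $|S|=1$ and $\n^K_\rho$ has dimension one. We may therefore assume that every vertex has a neighbour. Let $\n^K_\rho=\m_1\oplus\m_2$ be a direct sum of ideals. Then $\n^L=L\m_1\oplus L\m_2$, and the projection $e$ onto $L\m_1$ is a Lie algebra endomorphism that commutes with $t^\rho$ and satisfies $[ex,y]=[x,ey]$. On $V$ this gives
\begin{equation}\label{eq:centroid}
\langle e\alpha,\beta\rangle=\langle\alpha,e\beta\rangle\qquad(\alpha,\beta\in S).
\end{equation}

Take vertices $\delta\neq\alpha$ and a neighbour $\beta$ of $\delta$. By \eqref{eq:bracket}, the coefficient of $\langle\delta,\beta\rangle$ in $\langle e\alpha,\beta\rangle$ is $(e\alpha)_\delta$. If $\beta\neq\alpha$, it vanishes because the right side of \eqref{eq:centroid} involves only edges containing $\alpha$. If $\beta=\alpha$, it vanishes because \eqref{eq:centroid} and antisymmetry give $\langle e\alpha,\alpha\rangle=0$. Hence $e\alpha=e_\alpha\alpha$ in $V$, with $e_\alpha\in\{0,1\}$ since $e^2=e$.

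By \eqref{eq:centroid}, $e_\alpha$ is constant on connected components. Since $e$ commutes with $t^\rho_\sigma$, we also have $e_{\theta_\sigma\alpha}=e_\alpha$. By transitivity, $e$ acts on $V$ as zero or as the identity. So one of the ideals $L\m_j$ maps onto $V$ and thus equals $\n^L$, and the other is zero.
\end{proof}

\end{document}
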